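\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\widetilde V}
\newcommand{\eql}{\stackrel{\mathcal L}{=}}

\begin{document}

\title[Local time in a stable environment: a short proof]{A short proof of the limit law for the local time of a diffusion in a stable L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diel and Voisin found the limit law of the normalized local time of a diffusion in a stable L\'evy environment, seen from the bottom of the standard valley. We give a short proof of their theorem. To find the law of the environment near the bottom, we use only that the bottom is a local minimum. To control the diffusion, we use one inequality for Brownian local time. The proof covers every non-monotone stable environment and every bounded measurable functional that is Lipschitz for the uniform norm on $\R$. The results on the favorite point and on the supremum of the local time follow at once.
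\end{abstract}

\maketitle

\section{Introduction}

Given a c\`adl\`ag process $(V(x),x\in\R)$, the \emph{diffusion in the environment} $V$ is the process $X$, started from $0$, with conditional generator
$$\frac12e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac{d}{dx}\Big).$$
It is obtained from a Brownian motion $B$ independent of $V$ by setting
$$X(T(u))=S^{-1}(B(u)),\quad S(x)=\int_0^xe^{V(y)}\ud y,\quad T(u)=\int_0^ue^{-2V(S^{-1}(B(r)))}\ud r.$$
To start $X$ from $x_0$, one starts $B$ from $S(x_0)$. The local time $L_X(t,\cdot)$ is the c\`adl\`ag density of the occupation measure of $X$ up to time $t$. If $L_B$ is the jointly continuous local time of $B$, then
\begin{equation}\label{LX}
L_X(T(u),x)=e^{-V(x)}L_B(u,S(x)).
\end{equation}

The model goes back to Schumacher \cite{Sch} and Brox \cite{Brox}. The limit law of the local time was found by Gantert, Peres and Shi \cite{GPS} for Sinai's walk, by Andreoletti and Diel \cite{AD} for a Brownian environment, and by Diel and Voisin \cite{DV} for a stable one. This note gives a simpler proof of the last result.

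For a path $\omega$ and $c>0$, write
$$\omega^+(x)=\omega(x),\quad \omega^-(x)=\omega((-x)-)\quad(x\ge0),\qquad \theta_c\omega=c\,\omega(c^{-\alpha}\,\cdot).$$
From now on $V$ is an $\alpha$-stable L\'evy process on $\R$, with $\alpha\in(0,2]$. That is, $V^+$ and $-V^-$ are independent copies of a L\'evy process, and $\theta_cV\eql V$ for all $c>0$. We assume that
\begin{equation}\label{H}
\P(V(1)>0)>0\quad\text{and}\quad\P(V(1)<0)>0.
\end{equation}
This holds under the hypothesis of \cite{DV}, namely that $\alpha\in[1,2]$ and $V$ is not a pure drift.

A point $x$ is a \emph{$c$-minimum} of $V$ if there are $\xi<x<\zeta$ such that $V\ge V(x)$ on $[\xi,\zeta]$ and $V(\xi)\wedge V(\zeta)\ge V(x)+c$. A \emph{$c$-maximum} is a $c$-minimum of $-V$. Almost surely, for every $c$, these points form a doubly infinite sequence with no accumulation point, in which maxima and minima alternate (see \cite{NP,Che}). Let $\mathfrak p_c<0<\mathfrak q_c$ be the $c$-maxima on either side of $0$, and $\mathfrak m_c$ the $c$-minimum between them. Then $\Delta_c=(\mathfrak p_c,\mathfrak m_c,\mathfrak q_c)$ is the \emph{standard valley} of height $c$.

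Let $\P^\uparrow$ and $\hat\P^\uparrow$ be the laws of $V^+$ and $V^-$ conditioned to stay positive (see Section \ref{scond}). Let $\tV$ be a process on $\R$ such that $\tV^+$ and $\tV^-$ are independent with laws $\P^\uparrow$ and $\hat\P^\uparrow$. A \emph{test functional} is a bounded measurable map $G$, defined on bounded c\`adl\`ag functions, that is Lipschitz for the norm $\|f\|=\sup_\R|f|$.

\begin{theo}\label{main}
Let $V$ be a stable L\'evy process satisfying \eqref{H}. Then $\int_\R e^{-\tV}<\infty$ almost surely, and for every test functional $G$,
$$\lim_{t\to\infty}\E\,G\Big(\frac{L_X(t,\mathfrak m_{\log t}+\cdot)}{t}\Big)=\E\,G\Big(\frac{e^{-\tV}}{\int_\R e^{-\tV(y)}\ud y}\Big).$$
In particular, $L_X(t,\mathfrak m_{\log t}+\cdot)/t$ converges in law to $e^{-\tV}/\int_\R e^{-\tV}$ for the Skorohod topology.
\end{theo}

The last assertion is Theorem 1.1 of \cite{DV}. It follows from the display because the Skorohod topology has a metric dominated by the uniform distance, and bounded Lipschitz functions determine weak convergence.

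The other two main results of \cite{DV} are also consequences. Put $L_X^*(t)=\sup_xL_X(t,x)$, and call $x$ a \emph{favorite point} at time $t$ if $L_X(t,x)\vee L_X(t,x-)=L_X^*(t)$.

\begin{cor}
As $t\to\infty$, $L_X^*(t)/t$ converges in law to $1/\int_\R e^{-\tV}$. For each $\delta>0$, with probability tending to $1$, all favorite points at time $t$ lie within $\delta$ of $\mathfrak m_{\log t}$.
\end{cor}

\begin{proof}
The maps $f\mapsto\sup f$ and $f\mapsto f(0)-\sup_{|x|\ge\delta}f(x)$ are Lipschitz, so their values converge in law. By Lemma \ref{tildewell}, the first limit is $1/\int_\R e^{-\tV}$ and the second is almost surely positive.
\end{proof}

As in \cite{DV}, the proof has one part about the environment and one about the diffusion.

For the environment, Diel and Voisin compute the laws of the two slopes of the valley by excursion theory. They then remove the bias caused by the overshoot and by the choice of the side of $0$ on which $\mathfrak m_c$ lies. Earlier work on the shape of the valley is due to Tanaka \cite{Tan}. We compute no law attached to the valley. Its bottom is a local minimum, so it is the minimum over one of countably many fixed intervals. On a fixed interval, Bertoin's identity \cite{Ber} describes the path seen from its minimum as a piece of $\tV$. Since scaling is mixing, the choice of the interval is forgotten in the limit. The closest earlier idea is that of Ivanovs \cite[Theorem 4]{Iva}, who shows that zooming in at the extremum over a fixed interval gives a mixing limit. We do not use his theorem.

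For the diffusion, \cite{DV} refers to an adaptation of Sections 2 and 3 of \cite{AD}. We borrow from \cite{AD} the scheme of stopping at an inverse local time, splitting at the first visit to the bottom, and scaling the two pieces. What we add is that the resulting estimate can be made uniform enough to give one pointwise inequality on the whole line. Integrating this inequality replaces their separate study of hitting times and inverse local times, and the Ray--Knight theorems are no longer needed.

Section \ref{senv} treats the environment (Proposition \ref{zoom}). Section \ref{sdiff} treats the diffusion (Proposition \ref{quenched}) and concludes. Beyond textbook facts, the only result we use without proof is Theorem \ref{bertoin}, on the construction of $\P^\uparrow$.

\section{The valley of a stable L\'evy process}\label{senv}

\subsection{Paths of the environment}

By \eqref{H}, scaling and Blumenthal's law, $V^+$ takes both signs immediately after $0$. The total time it spends in either open half-line is therefore positive, and then infinite by scaling. The next lemma is well known; compare \cite[Lemma 3]{Che}.

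\begin{lem}\label{paths}
Almost surely, $V$ has no jump at a rational point, and:
\begin{enumerate}
\item if $x$ is rational or a jump point, then for all $\delta>0$, $V-V(x)$ takes both signs on $(x,x+\delta)$, and $V-V(x-)$ takes both signs on $(x-\delta,x)$;
\item no two local minima, and no two local maxima, have the same value.
\end{enumerate}
\end{lem}

\begin{proof}
A L\'evy process has no fixed jumps. For (1), apply the strong Markov property at each rational, and at the successive jumps of size at least $1/k$ that follow it. Time reversal gives the statement on the left. For (2), take rationals $u<v<u'<v'$. The difference $\inf_{[u',v']}V-\inf_{[u,v]}V$ is the sum of the atomless variable $V(u')-V(v)$ and an independent variable, so it is almost surely nonzero. The same holds for suprema.
\end{proof}

\begin{rem}
By (1), $V$ attains its bounds on every compact interval, and its local extrema are irrational continuity points. The definition of a $c$-minimum in \cite{DV} involves left limits at $x$ and $\zeta$, and asks for a strict minimum. It agrees with ours. Indeed, under either definition, (1) shows that $x$ is a continuity point and that $\zeta$ can be moved to one, and (2) gives strictness.
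\end{rem}

\subsection{Shape of the standard valley}

Write $(p,m,q)=\Delta_1$. In the Brownian case the following lemma is due to Brox \cite{Brox}.

\begin{lem}\label{shape}
Almost surely:
\begin{enumerate}
\item $V(m)<V<V(q)$ on $(m,q)$, and $V(m)<V<V(p)$ on $(p,m)$;
\item $V(p)\wedge V(q)>V(m)+1$;
\item there is $h\in(0,1)$ such that $V(y)\le V(x)+h$ whenever $x\in[p,q]$ and $y$ lies between $m$ and $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h\in[1/n,n]$, the valley $\Delta_h$ is determined by the $h$-extrema in $[\mathfrak p_n,\mathfrak q_n]$. These form a finite set that decreases with $h$. So $h\mapsto\Delta_h$ is locally constant outside a countable set $D$. By scaling, $\P(h\in D)$ does not depend on $h$, and by Fubini's theorem it is $0$. Thus almost surely $\Delta_h=(p,m,q)$ for all $h$ near $1$. Fix such an $h$. We treat $[m,q]$; the other side is symmetric.

Choose $\zeta>m$ as in the definition of the $h$-minimum $m$, and $\xi'<q<\zeta'$ as in that of the $h$-maximum $q$. We claim that
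\begin{equation}\label{descent}
V(y)-V(x)<h\qquad\text{for }m\le y\le x\le q.
\end{equation}
If this fails, we may take for $y$ a maximum point of $V$ on $[m,x]$. Then $V(y)\ge V(m)+h$: use $V(x)\ge V(m)$ if $x\le\zeta$, and $V(y)\ge V(\zeta)$ otherwise. So $y$ is an $h$-maximum in $(m,q)$, which is impossible.

A point of $[m,q]$ where $V<V(m)$ would lie to the right of $\zeta$, and one where $V>V(q)$ would lie to the left of $\xi'$. Both contradict \eqref{descent}. With Lemma \ref{paths}(2), this gives (1). It follows that $V(m)\le V(\zeta\wedge\zeta')\le V(q)$. Since $V(\zeta)\ge V(m)+h$ and $V(\zeta')\le V(q)-h$, we get $V(q)\ge V(m)+h$. Taking $h>1$ gives (2), and taking $h<1$ in \eqref{descent} gives (3).
\end{proof}

\subsection{Wells}

Call a c\`adl\`ag function $w:\R\to[0,+\infty]$ a \emph{well} if
$$w(0)=0,\qquad \inf_{|x|\ge\delta}w(x)>0\ \text{ for all }\delta>0,\qquad \int_\R e^{-w}<\infty,$$
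and put $\pi(w)=e^{-w}/\int_\R e^{-w}$. For $c\ge1$ we have $\int e^{-\theta_cw}=c^\alpha\int e^{-cw}\le c^\alpha\int e^{-w}$. Together with right-continuity at $0$, this gives
\begin{equation}\label{laplace}
\int_\R e^{-\theta_cw}=e^{o(c)}\qquad(c\to\infty).
\end{equation}

\begin{lem}\label{local}
If two wells $w,w'$ agree near $0$, then $\|\pi(\theta_cw)-\pi(\theta_cw')\|\to0$ as $c\to\infty$.
\end{lem}

\begin{proof}
There is $\beta>0$ such that $w\wedge w'\ge\beta$ wherever $w\ne w'$. So the numerators, which are at most $1$, differ by at most $e^{-\beta c}$. The denominators differ by at most $c^\alpha e^{-\beta(c-1)}\int(e^{-w}+e^{-w'})$. Conclude with \eqref{laplace}.
\end{proof}

Say that $K=[u,v]$ is \emph{admissible} if the minimum of $V$ on $K$ is attained at a single point $m_K$, and $u<m_K<v$. Then set
$$w_K(x)=\begin{cases}V(m_K+x)-V(m_K)&\text{if }m_K+x\in[u,v),\\+\infty&\text{otherwise.}\end{cases}$$
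This is a well, because $V$ attains its bounds on compact intervals. By Lemmas \ref{paths} and \ref{shape}, all intervals with rational endpoints are admissible, and so is $[p,q]$.

\subsection{The process conditioned to stay positive}\label{scond}

Like \cite{DV}, we define $\P^\uparrow$ by Bertoin's construction. Let $Y$ be a copy of $V^+$, and $\ell$ its semimartingale local time at $0$. Writing $y_\pm=(\pm y)\vee0$, put
$$R(s)=|Y(s)|+\tfrac12\ell_s+\sum_{0<r\le s}\big(Y(r-)_+\ind_{Y(r)\le0}+Y(r-)_-\ind_{Y(r)>0}\big).$$
Let $A^+(s)=\int_0^s\ind_{Y(r)>0}\ud r$ and $A^-(s)=s-A^+(s)$. Both tend to infinity; let $\gamma^\pm$ be their right-continuous inverses. By definition, $\P^\uparrow$ is the law of $R\circ\gamma^+$, and $\hat\P^\uparrow$ is obtained in the same way from $-Y$.

\begin{theo}[Bertoin]\label{bertoin}\leavevmode
\begin{enumerate}
\item The processes $R\circ\gamma^+$ and $R\circ\gamma^-$ are independent, have laws $\P^\uparrow$ and $\hat\P^\uparrow$, and tend to $+\infty$.
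\item Fix $d>0$, and let $\mu$ be the minimum point of $Y$ on $[0,d]$. The pair
$$\big(Y(\mu+x)-Y(\mu)\big)_{0\le x<d-\mu},\qquad\big(Y((\mu-x)-)-Y(\mu)\big)_{0\le x<\mu}$$
has the same law as the pair
$$\big(R(\gamma^+(x))\big)_{0\le x<A^+(d)},\qquad \big(R(\gamma^-(x))\big)_{0\le x<A^-(d)}.$$
\end{enumerate}
\end{theo}

This holds for any oscillating L\'evy process for which $0$ is regular for both half-lines. Part (2) is \cite[Theorem 3.1]{Ber}, restated in \cite[Theorem 2.4]{Duq}. For part (1) see \cite[Section 3]{Ber}. The independence and the laws are also proved in \cite[Section 6.2]{IT}, and the limit in \cite[Section 2.2]{Duq}.

By (1), we may realize $\tV$ as a measurable function $\Phi(Y)$, by setting $\tV^\pm=R\circ\gamma^\pm$. Replacing $Y$ by $\theta_cY$ turns $R$ into $\theta_cR$ and $\gamma^\pm$ into $c^\alpha\gamma^\pm(c^{-\alpha}\,\cdot)$. Hence, for each $c$,
\begin{equation}\label{commute}
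\theta_c\tV=\Phi(\theta_cY)\quad\text{almost surely},
\end{equation}
and in particular $\theta_c\tV\eql\tV$. Let $\widetilde w_d$ be equal to $\tV$ on $[-A^-(d),A^+(d))$ and to $+\infty$ elsewhere. Part (2) says that
\begin{equation}\label{ident}
w_K\eql\widetilde w_d\quad\text{for every fixed rational interval $K$ of length $d$.}
\end{equation}

\begin{lem}\label{tildewell}
Almost surely, $\tV$ is a well.
\end{lem}

\begin{proof}
By \eqref{ident}, $\widetilde w_d$ is a well for every integer $d\ge1$. Since $A^\pm(d)\to\infty$ and $\tV(x)\to\infty$ as $|x|\to\infty$, only integrability remains to be checked.

Let $N(y)\in(0,\infty)$ be the Lebesgue measure of $\{\tV\le y\}$, for $y>0$. By scaling, the processes $N(2\,\cdot)$ and $2^\alpha N$ have the same law. So the nonnegative sequence $\log\big(N(2^{n+1})/N(2^n)\big)$ is stationary. By the ergodic theorem for nonnegative variables, $n^{-1}\log N(2^n)$ converges almost surely in $[0,\infty]$. The limit is $\alpha\log2$, because $N(2^n)\eql2^{n\alpha}N(1)$. Thus the nondecreasing function $N$ grows polynomially, and $\int_\R e^{-\tV}=\int_0^\infty e^{-y}N(y)\ud y<\infty$.
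\end{proof}

\subsection{The environment seen from a local minimum}

\begin{prop}\label{zoom}
Let $K$ be a random admissible interval, depending on $V$ in any measurable way. For every test functional $G$,
$$\lim_{c\to\infty}\E\,G(\pi(\theta_cw_K))=\E\,G(\pi(\tV)).$$
\end{prop}

The proof uses the classical fact that scaling is mixing.

\begin{lem}\label{mixing}
If $F$ and $F'$ are bounded and measurable, then $\E[F(\theta_cY)F'(Y)]\to\E F(Y)\,\E F'(Y)$ as $c\to\infty$.
\end{lem}

\begin{proof}
Suppose first that $F$ depends only on the path on $[0,n]$, and $F'$ only on the increments after time $1/n$. Then $F(\theta_cY)$ and $F'(Y)$ are independent as soon as $c^\alpha\ge n^2$. By martingale convergence, arbitrary $F$ and $F'$ are $L^1$ limits of uniformly bounded functionals of these two kinds. The error is uniform in $c$, since $\theta_cY\eql Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zoom}]
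List the compact intervals with distinct rational endpoints as $K_1,K_2,\dots$, and let $E_n$ be the event that $n$ is the least index with $m_{K_n}=m_K$. Almost surely exactly one $E_n$ occurs, since $m_K$ is interior to $K$.

Fix $n$, and let $d$ be the length of $K_n$. Write $\P(E_n\mid w_{K_n})=g(w_{K_n})$ with $0\le g\le1$, and $G_c(w)=G(\pi(\theta_cw))$. On $E_n$ the wells $w_K$ and $w_{K_n}$ agree near $0$. The wells $\widetilde w_d$ and $\tV$ also agree near $0$. Therefore
\begin{align*}
\E[G_c(w_K)\ind_{E_n}]
&=\E[G_c(w_{K_n})\,g(w_{K_n})]+o(1)&&\text{by Lemma \ref{local},}\\
&=\E[G_c(\widetilde w_d)\,g(\widetilde w_d)]+o(1)&&\text{by \eqref{ident},}\\
&=\E[G_c(\tV)\,g(\widetilde w_d)]+o(1)&&\text{by Lemma \ref{local}.}
\end{align*}
By \eqref{commute}, $G_c(\tV)=(G\circ\pi\circ\Phi)(\theta_cY)$, while $g(\widetilde w_d)$ is a fixed function of $Y$ with mean $\P(E_n)$. By Lemma \ref{mixing}, the last line tends to $\E\,G(\pi(\tV))\,\P(E_n)$. Sum over $n$ by dominated convergence.
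\end{proof}

\section{The diffusion in the valley}\label{sdiff}

\subsection{Local time in a fixed environment}

Recall that $(p,m,q)$ is the standard valley of height $1$ of $V$. Let $X_c$ be the diffusion in the environment $\theta_cV$, and put
$$t=e^c,\qquad f_c(x)=\frac{L_{X_c}(t,c^\alpha m+x)}{t},\qquad\pi_c=\pi(\theta_cw_{[p,q]}).$$

\begin{prop}\label{quenched}
For almost every $V$, conditionally on $V$, the ratio $\|f_c-\pi_c\|/\pi_c(0)$ tends to $0$ in probability as $c\to\infty$.
\end{prop}

We first prove a lemma on Brownian motion. Let $P_s$ be the law of $B$ started from $s$, and $\sigma_\lambda=\inf\{u:L_B(u,0)>\lambda\}$.

\begin{lem}\label{brown}\leavevmode
\begin{enumerate}
\item For $z,\lambda>0$, we have $P_s\big(\max_{[0,\sigma_\lambda]}B\ge z\big)\le(s_++\lambda)/z$.
\item Fix $\eps>0$. Uniformly in $s\in\R$ and $\lambda,r>0$,
$$\lim_{C\to\infty}P_s\Big(\sup_{|y|\le r}|L_B(\sigma_\lambda,y)-\lambda|>\eps\lambda+Cr\Big)=0.$$
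\end{enumerate}
\end{lem}

\begin{proof}
(1) By Tanaka's formula, the submartingale $B(u\wedge\sigma_\lambda)_+$ has mean at most $s_++\lambda/2$. Apply Doob's maximal inequality.

(2) Let $H$ be the hitting time of $0$. By the strong Markov property and scaling,
$$L_B(\sigma_\lambda,y)=L_B(H,y)+\lambda Z(y/\lambda),$$
where $Z$ has the law of $L_B(\sigma_1,\cdot)$ under $P_0$. The function $Z$ is bounded and continuous, and $Z(0)=1$. So $|Z(y)-1|\le\eps+C_1|y|$ for all $y$, where $C_1$ is a finite variable whose law depends only on $\eps$. Hence
$$\sup_{|y|\le r}|L_B(\sigma_\lambda,y)-\lambda|\le\eps\lambda+C_1r+M,\qquad M=\sup_{|y|\le r}L_B(H,y).$$
By symmetry, assume $s\ge0$. The law of $M$ under $P_s$ is stochastically dominated by its law under $P_r$. Indeed, if $s>r$, no local time accumulates in $[-r,r]$ before $B$ hits $r$. If $s<r$, a path started from $r$ reaches $s$ no later than $0$. Finally, under $P_r$ the variable $M/r$ is finite, and by scaling its law does not depend on $r$.
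\end{proof}

\begin{proof}[Proof of Proposition \ref{quenched}]
Fix $V$ satisfying Lemmas \ref{paths} and \ref{shape}. Put $\eta=(1-h)/4$, with $h$ as in Lemma \ref{shape}(3). The process $X_c-c^\alpha m$ is the diffusion, started from $-c^\alpha m$, in the environment
$$W(x)=c\,\big(V(m+c^{-\alpha}x)-V(m)\big).$$
Let $S$, $T$, $B$ and the local time $L$ refer to this diffusion. Thus $S(x)=\int_0^xe^W$, the motion $B$ starts from $s=S(-c^\alpha m)$, and $f_c=L(t,\cdot)/t$. Put
$$a=c^\alpha(p-m),\qquad b=c^\alpha(q-m),\qquad I=\int_a^be^{-W},$$
so that $\pi_c=e^{-W}\ind_{[a,b)}/I$. We have $b-a=t^{o(1)}$, and $I=t^{o(1)}$ by \eqref{laplace}. Fix $\eps\in(0,1/2)$ and $\kappa>0$, and let
$$\lambda=\kappa t/I=t^{1+o(1)},\qquad t_\kappa=T(\sigma_\lambda).$$

\emph{Step 1: the diffusion stays in the valley until $t_\kappa$.}
Since $V$ is continuous at $q$, Lemma \ref{shape}(1) gives $S(b)=t^{V(q)-V(m)+o(1)}$. So $\lambda=o(S(b))$, by Lemma \ref{shape}(2). Also $s_+=o(S(b))$: either $m>0$ and $s_+=0$, or $m<0$ and $\max_{[m,0]}V<V(q)$. In the same way $|S(a)|=t^{V(p)-V(m)+o(1)}$ and $s_-+\lambda=o(|S(a)|)$. Apply Lemma \ref{brown}(1) to $B$ and to $-B$. With probability tending to $1$, $B$ stays in $(S(a),S(b))$ until $\sigma_\lambda$, and then $L(t_\kappa,\cdot)$ vanishes outside $(a,b)$.

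\emph{Step 2: the local time at $t_\kappa$.}
Let $x\in[a,b]$. Then $W(x)\ge0$, and $|S(x)|\le(b-a)t^he^{W(x)}$ by Lemma \ref{shape}(3). So for large $c$,
\begin{equation}\label{scale}
1\vee|S(x)|\le t^{1-3\eta}e^{W(x)}\qquad\text{for all }x\in[a,b].
\end{equation}
Fix an integer $k$ with $k\eta>\max(V(p),V(q))-V(m)$, so that $|S|\le t^{k\eta}$ on $[a,b]$ for large $c$. Apply Lemma \ref{brown}(2) with $C=t^\eta$ to the radii $r=1,t^\eta,\dots,t^{k\eta}$. For each $y\in[S(a),S(b)]$, one of these radii satisfies $|y|\le r\le t^\eta(1\vee|y|)$. Hence, with probability tending to $1$,
$$|L_B(\sigma_\lambda,y)-\lambda|\le\eps\lambda+t^{2\eta}(1\vee|y|)\qquad\text{for all }y\in[S(a),S(b)].$$
Take $y=S(x)$ and multiply by $e^{-W(x)}/t$. By \eqref{LX}, \eqref{scale} and Step 1, with probability tending to $1$,
\begin{equation}\label{key}
\Big|\frac{L(t_\kappa,x)}{t}-\kappa\pi_c(x)\Big|\le\eps\kappa\pi_c(x)+t^{-\eta}\ind_{[a,b)}(x)\qquad\text{for all }x\in\R.
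\end{equation}

\emph{Step 3: the local time at $t$.}
Since $\int L(t_\kappa,x)\ud x=t_\kappa$ and $\int\pi_c=1$, integrating \eqref{key} gives
$$|t_\kappa/t-\kappa|\le\eps\kappa+(b-a)t^{-\eta}=\eps\kappa+o(1).$$
Now $(1-2\eps)(1+\eps)<1<(1+2\eps)(1-\eps)$. So $t_{1-2\eps}<t<t_{1+2\eps}$ with probability tending to $1$. As local time is nondecreasing in time, \eqref{key} with $\kappa=1\pm2\eps$ then yields
$$|f_c(x)-\pi_c(x)|\le4\eps\,\pi_c(x)+t^{-\eta}\qquad\text{for all }x\in\R.$$
This proves the proposition, because $\pi_c\le\pi_c(0)=1/I=t^{o(1)}$ and $\eps$ is arbitrary.
\end{proof}

\subsection{Convergence in law of the local time}

\begin{proof}[Proof of Theorem \ref{main}]
The integral of $e^{-\tV}$ is finite by Lemma \ref{tildewell}. Let $c=\log t$. The environment $\theta_cV$ has the law of $V$, and the bottom of its standard valley of height $c$ is $c^\alpha m$. Therefore
$$L_X(t,\mathfrak m_{\log t}+\cdot)/t\eql f_c.$$
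Proposition \ref{zoom} with $K=[p,q]$ gives $\E\,G(\pi_c)\to\E\,G(\pi(\tV))$ for every test functional $G$. In particular, $\pi_c(0)$ converges in law to a finite limit. Proposition \ref{quenched}, integrated over $V$, then shows that $\|f_c-\pi_c\|\to0$ in probability. Since $G$ is bounded and Lipschitz, $\E\,G(f_c)\to\E\,G(\pi(\tV))$.
\end{proof}

\end{document}
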